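# Isometries between convex surfaces in Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $U\subset X$ and $V\subset Y$ be bounded convex bodies in real Banach spaces, and let $f:\partial U\to\partial V$ be a surjective isometry. We prove that $f$ extends to an affine isometry of $X$ onto $Y$ if $U$ is centrally symmetric, or if $\partial U$ has one point of Fréchet smoothness. In particular this holds for every convex body in a reflexive space, and more generally in an Asplund space. In an arbitrary Banach space it holds for an open dense set of bodies. Nothing is assumed about $V$ or $Y$.

## 1. Introduction

All spaces are real and nonzero. A *convex body* is a closed bounded convex set with nonempty interior. Its boundary carries the distance of the ambient norm.

Mankiewicz [9] proved that an isometry between convex bodies is affine. Tingley [14] asked whether, for unit balls, an isometry between the boundaries suffices. The general form of his question is the following.

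> Does every surjective isometry $f:\partial U\to\partial V$ between boundaries of convex bodies extend to an affine isometry of the ambient spaces?

**Previous results.** For unit balls, positive answers were obtained for finite-dimensional polyhedral spaces [6], generalized-lush spaces [13] and two-dimensional spaces [1], among many others. Kadets and Zavarzina [7] showed that in finite dimensions generalized lushness does not reach beyond polyhedra. For other bodies, Cabello Sánchez [2] treated certain planar convex curves.

The strongest results known to me date from September 2026:

- OpenAI [11] solved Tingley's problem, the case where $U$ and $V$ are both unit balls.
- Nakamura and Tanaka [10] settled the case of convex bodies in finite-dimensional spaces.

**New results.** Call $U\subset X$ *rigid* if every isometry of $\partial U$ onto the boundary of a convex body in any Banach space $Y$ extends to an affine isometry of $X$ onto $Y$. A point of $\partial U$ is *Fréchet smooth* if the gauge of $U$, taken with respect to an interior point, is Fréchet differentiable there.

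**Theorem A.** *Let $X$ be a Banach space.*

1. *Every centrally symmetric convex body in $X$ is rigid.*
2. *Every convex body in $X$ with a Fréchet smooth boundary point is rigid.*
3. *The rigid bodies contain an open dense subset of the space of convex bodies in $X$, with the Hausdorff metric.*

In an Asplund space every continuous convex function is Fréchet differentiable on a dense set. Reflexive spaces and spaces with separable dual are Asplund [12]. Since gauges are homogeneous, part 2 answers the question completely for this class.

**Corollary.** *Every convex body in an Asplund space is rigid.*

Part 1 contains the solution of Tingley's problem. It is not a renorming of that statement: distances are measured in the given norm, not in the gauge of $U$, and $V$ is not assumed symmetric. The Corollary contains the finite-dimensional theorem. Neither earlier theorem is assumed below.

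For arbitrary bodies in arbitrary spaces we prove a gap theorem.

**Theorem B.** *There is an absolute constant $\eta>0$ with the following property. Let $f:\partial U\to\partial V$ be a surjective isometry between boundaries of convex bodies, and let $U$ contain a ball of radius $r$. If $\|f-G\|\le\eta r$ on $\partial U$ for some affine map $G:X\to Y$, then $f$ extends to an affine isometry of $X$ onto $Y$.*

I do not settle the question in full. A counterexample would need two non-symmetric bodies, both without Fréchet smooth points, in two non-Asplund spaces.

**Method and credits.** From [11] I take the use of ultrapowers and the alignment of extremal chords (Lemma 2.1). The rest of the proof in [11] uses the centres of the two balls, which correspond from the start. For general bodies no pair of corresponding interior points is given.

The new ingredients are a second-order maximum principle along a segment (§3) and the selection of chords of minimal power (§6). Together they produce one such pair, and one pair suffices (§5). The doubling of variables in §3 is modelled on viscosity solutions. The averaging step in §7 is similar to one used by Kurik [8].

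We use the following standard results.

- **Darbo [3].** A continuous self-map of a nonempty closed bounded convex subset of a Banach space has a fixed point if it reduces the Kuratowski measure of noncompactness of all subsets by a fixed factor less than $1$.
- **Ekeland [4].** Let $\Phi$ be continuous on a complete metric space, with $\inf\Phi=0$, and let $\eta>0$. There is $q$ with $\Phi(q)\le\eta$ and $\Phi(x)\ge\Phi(q)-\eta\,d(x,q)$ for all $x$.
- **Figiel [5].** Let $F:Z\to W$ be an isometric embedding of Banach spaces with $F(0)=0$. There is a linear contraction $\Pi:\overline{\operatorname{span}}\,F(Z)\to Z$ with $\Pi F=\mathrm{id}$.
- **Strict differentiability** (see [12]). If a continuous convex function $\gamma$ has Fréchet derivative $x^*$ at $p$, then its subgradients at nearby points tend to $x^*$ in norm. Hence $\gamma(a)-\gamma(a_1)-x^*(a-a_1)=o(\|a-a_1\|)$ as $a,a_1\to p$.

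## 2. The defect and aligned chords

Fix a surjective isometry $f:\partial U\to\partial V$ and write $x'=f(x)$. For $a\in U$ and $b\in V$ put
$$\rho(a,b)=\sup_{x\in\partial U}\big|\,\|x-a\|-\|x'-b\|\,\big|.$$
This function is $1$-Lipschitz in each variable. For $x\in\partial U$ we have $\rho(x,b)=\|x'-b\|$ and $\rho(a,x')=\|a-x\|$.

Given $x\in\partial U$, choose $z\in\partial U$ with $b\in[x',z']$. The triangle inequality gives $\|z-a\|-\|z'-b\|\ge\|x'-b\|-\|x-a\|$. Together with the symmetric argument, this shows
$$\rho(a,b)=\sup_x\big(\|x'-b\|-\|x-a\|\big)=\sup_z\big(\|z-a\|-\|z'-b\|\big).\tag{1}$$
In particular $\rho$ is convex in each variable separately.

Call $(a,b)$ *matched* if $\rho(a,b)=0$. We then also call $a$ matched, with *partner* $b$. Each pair $(x,x')$ is matched.

Extending a segment to the boundary shows that $\|a-a_1\|=\sup_{x\in\partial U}|\,\|x-a\|-\|x-a_1\|\,|$ for $a,a_1\in U$, and likewise in $V$. So the partner map is a well-defined isometry. By completeness, the set of matched points is closed.

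**Passing to an ultrapower.** Let $\mathcal U$ be a free ultrafilter on $\mathbb N$. Gauges of convex bodies are Lipschitz and comparable to the norm. Therefore $U^{\mathcal U}$ is a convex body with boundary $(\partial U)^{\mathcal U}$, and $f^{\mathcal U}$ is a surjective isometry between the new boundaries. By choosing near-maximizers coordinatewise, we see that the suprema in (1) are attained for every pair in the ultrapower.

If $f^{\mathcal U}$ extends to an affine isometry, that map carries $X=\operatorname{aff}\partial U$ onto $Y=\operatorname{aff}\partial V$. So it suffices to treat the ultrapower, and **in §§2–7 we assume that the suprema in (1) are attained.**

**Lemma 2.1** (after [11]). *If $M=\rho(a,b)>0$, there are $x,z\in\partial U$, unit vectors $v,w$ and numbers $A,B\ge0$ such that, with $R=B+M$ and $C=A+M$,*
$$x=a+Av,\qquad z=a-Rv,\qquad x'=b+Cw,\qquad z'=b-Bw.$$

*Proof.* If $b=z'\in\partial V$, take $B=0$ and choose $x$ with $a\in[z,x]$. The case $a\in\partial U$ is symmetric. So let $a$ and $b$ be interior points.

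For a unit vector $v$, define continuous functions of $v$ by
$$x=a+Av\in\partial U,\quad w=\frac{x'-b}{\|x'-b\|},\quad z'=b-Bw\in\partial V,\quad \Theta v=\frac{a-z}{\|a-z\|},$$
where $A,B>0$. The set $\mathcal V$ of unit vectors with $\|x'-b\|=A+M$ is closed and nonempty. For $v\in\mathcal V$,
$$A+M+B=\|x-z\|\le A+\|a-z\|\le A+B+M.$$
Hence $\|a-z\|=B+M$ and $\|v+\Theta v\|=2$. Moreover, every unit vector $v_1$ with $\|v_1+\Theta v\|=2$ lies in $\mathcal V$, because
$$\|x(v_1)'-b\|\ge\|x(v_1)-z\|-B=A(v_1)+M.$$

Let $\Gamma$ be a maximal convex subset of $\mathcal V$. It is closed. Let $v,v_1\in\Gamma$, and let $v_2$ be a strict convex combination of them. A functional norming both $v_2$ and $\Theta v_2$ also norms $v_1$. Letting $v_2\to v$ gives $\|v_1+\Theta v\|=2$. Thus $[v_1,\Theta v]\subset\mathcal V$ for all $v_1\in\Gamma$, and maximality gives $\Theta v\in\Gamma$.

Any subset of $\Gamma$ splits into finitely many pieces on which $A$ and $B$ vary by at most $\eta$. On each piece,
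$$(A+M)\|w-w_1\|\le A\|v-v_1\|+2\eta,\qquad (B+M)\|\Theta v-\Theta v_1\|\le B\|w-w_1\|+2\eta.$$
So $\Theta$ reduces the Kuratowski measure by the factor $\operatorname{diam}U/(M+\operatorname{diam}U)$. Darbo's theorem gives $v\in\Gamma$ with $\Theta v=v$. ∎

## 3. A maximum principle along a segment

Let $(p,\tilde p)$ and $(q,\tilde q)$ be matched pairs with $p\ne q$. Multiply both norms by the same constant so that $\|p-q\|=2$. Parametrize the two lines by
$$\alpha(\sigma)=\tfrac{p+q}2+\sigma e,\qquad \beta(\tau)=\tfrac{\tilde p+\tilde q}2+\tau\tilde e,$$
where $e=(q-p)/2$ and $\tilde e=(\tilde q-\tilde p)/2$ are unit vectors. The *defect of the segment* is
$$\delta=\max_{|\sigma|\le1}\rho(\alpha(\sigma),\beta(\sigma)).$$
If $\delta=0$, all points of $[p,q]$ are matched and the partner map is affine on $[p,q]$.

For $s,t\in(-1,1)$ and numbers as in Lemma 2.1, we use the notation
$$D=1-s,\qquad E=1+s,\qquad D'=1-t,\qquad E'=1+t,$$
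$$d=A+R=B+C,\quad H=\frac{AR}d,\quad g=\sqrt{AB},\quad h=\sqrt{RC},\quad J=\sqrt{AR}+\sqrt{BC}.$$
Direct expansion gives
$$(g+h)^2=J^2+M^2,\qquad (g+h)\big(\sqrt{AC}+\sqrt{RB}\big)=dJ,\qquad h\ge g+M.\tag{2}$$

**Proposition 3.1.** *Suppose $\delta>0$. Let $0<\varepsilon\le1$ and $K=1+\varepsilon^2$. There are $s,t\in(-1,1)$ with $M=\rho(\alpha(s),\beta(t))>0$ such that the chord given by Lemma 2.1 for this pair has the following properties.*

**(a)** $|s-t|\le M\le\min(2D,\,2E,\,4\delta/\varepsilon^2)$.

**(b)** $J^2\le K\,DE\,D'E'$ *and* $g+h\le\sqrt K\,(1-st)$.

**(c)** *If $2B\le C\min(D',E')$, then $2ARC/d\le K\,DE\max(D',E')$. If also $C\ge2$, then $\max$ can be replaced by $\min$.*

**(d)** *For some $P\in[-1,1]$, the function $\omega(\lambda)=\|v+\lambda e\|^2-1-2P\lambda-K\lambda^2$ satisfies, for all $\lambda\ge0$,*
$$\omega(\lambda)\le\Big(\frac{\lambda B}{D'}-1\Big)_++\frac BR\Big(\frac{\lambda C}{E'}-1\Big)_+,\qquad
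\omega(-\lambda)\le\Big(\frac{\lambda B}{E'}-1\Big)_++\frac BR\Big(\frac{\lambda C}{D'}-1\Big)_+.$$

We call these data an *$\varepsilon$-contact*. Exchanging $p$ and $q$ turns a contact into a contact.

*Proof.* **Construction.** Write $\rho(\sigma,\tau)=\rho(\alpha(\sigma),\beta(\tau))$, using the defining formula of $\rho$ for all $\sigma\in\mathbb R$ and $|\tau|\le1$. Since the endpoints are matched,
$$\rho(\sigma,\tau)\le|\sigma-\tau|+2(1-|\tau|),\qquad\text{and}\qquad \rho(\sigma,\tau)\le|\sigma-\tau|\ \text{ if }|\sigma|\ge1.$$
Consider the quotient
$$\frac{\rho(\sigma,\tau)^2-K(\sigma-\tau)^2}{1-\tau^2}.$$
It is at most $8(1-|\tau|)/\varepsilon^2$, is nonpositive for $|\sigma|\ge1$, and is positive somewhere. So it attains a positive maximum $m^2$ at some $(s,t)\in(-1,1)^2$. Thus
$$\rho(\sigma,\tau)\le\chi(\sigma,\tau):=\sqrt{K(\sigma-\tau)^2+m^2(1-\tau^2)}\quad\text{on }\mathbb R\times[-1,1],$$
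and both sides equal $M$ at $(s,t)$. Put
$$T=s-t,\qquad P=\chi_\sigma(s,t)=\frac{KT}M,\qquad Q=-\chi_\tau(s,t)=P+\frac{m^2t}M,\qquad \Delta=K\,DE-m^2.$$

Let $\varphi(\lambda)=\|v+\lambda e\|$ and $\psi(\mu)=\|w+\mu\tilde e\|$. Testing $\rho\le\chi$ on the boundary points $z$ and $x$ gives, for all real $\lambda$,
$$R\varphi(\lambda)\le B\psi(\mu)+\chi(s+R\lambda,\,t+B\mu)\qquad\text{if }|t+B\mu|\le1,\tag{3}$$
$$C\psi(\mu)\le A\varphi(\lambda)+\chi(s-A\lambda,\,t-C\mu)\qquad\text{if }|t-C\mu|\le1.\tag{4}$$
Take $\mu=0$ in (3) and $\lambda=0$ in (4). Since $\varphi$ and $\psi$ are convex and $1$-Lipschitz, we get $|P|,|Q|\le1$ and
$$0\le\varphi(\lambda)-1-P\lambda=O(\lambda^2),\qquad 0\le\psi(\mu)-1-Q\mu=O(\mu^2).\tag{5}$$
The lower bounds in (5) hold on all of $\mathbb R$.

**(a)** We have $\sqrt K\,|T|\le M\le|T|+\delta$. Hence $M\le\delta/(1-K^{-1/2})\le4\delta/\varepsilon^2$. By (5),
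$$R+PD\le\|z-q\|=\|z'-\tilde q\|\le B+D+T.$$
This says $M(1-P/K)\le D(1-P)$, so $M\le KD\le2D$. The bound $M\le2E$ is symmetric.

**(b)** Put $\kappa_1=\limsup_{\lambda\to0}2(\varphi(\lambda)-1-P\lambda)/\lambda^2$, and define $\kappa_2$ likewise from $\psi$ and $Q$. Both are finite and nonnegative by (5). Let
$$\mathcal H(\lambda,\mu)=h_1\lambda^2-2h_0\lambda\mu+h_2\mu^2$$
be the Hessian form of $\chi$ at $(s,t)$.

Expand (3) along a line through the origin, using a sequence that realizes $\kappa_1$. The constant and linear terms cancel, and we obtain $R\kappa_1\lambda^2\le B\kappa_2\mu^2+\mathcal H(R\lambda,B\mu)$. Rescaling the variables gives
$$\kappa_1\lambda^2-\kappa_2\mu^2\le\mathcal H(\sqrt R\,\lambda,\sqrt B\,\mu).$$
This also holds when $B=0$, because $\kappa_2\ge0$. In the same way, (4) gives
$$\kappa_2\mu^2-\kappa_1\lambda^2\le\mathcal H(\sqrt A\,\lambda,\sqrt C\,\mu).$$
Adding the two inequalities eliminates the unknown curvatures $\kappa_1,\kappa_2$. By (2), the form
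$$h_1\lambda^2-\frac{2h_0J}{g+h}\lambda\mu+h_2\mu^2$$
is therefore nonnegative. Differentiating $\chi$ gives
$$M^3h_1=Km^2D'E',\qquad M^3h_0=Km^2(1-st),\qquad M^3h_2=m^2\Delta.$$
So the determinant condition reads
$$J^2\,K(1-st)^2\le(J^2+M^2)\,D'E'\Delta.$$
We also have the identity $K(1-st)^2=D'E'\Delta+M^2$. Hence $J^2\le D'E'\Delta$. Both claims follow, the second by (2).

**(c)** We may assume $A>0$. Take $\lambda=-D/A$ and $\mu=-D'/C$. The hypothesis makes this pair admissible in (3). Both $A\varphi(\lambda)$ and $C\psi(\mu)$ equal $N:=\|x-q\|$. Since $RC-AB=Md$, inequality (3) gives
$$M^2N^2\le K(CT-MD')^2+m^2A^2D'\Big(E'-\frac{2B}d\Big).$$
Suppose that $QD'\le C$. Then (5) gives $MN\ge MC-KTD'-m^2tD'\ge0$. Square this, use
$$(MC-KTD')^2-K(CT-MD')^2=m^2D'E'(C^2-KD'^2),$$
and divide by $m^2D'$. The result is
$$E'(C^2-A^2)-2tMC+\frac{2A^2B}d\le D'\big(K(1-t^2-2tT)-m^2t^2\big).$$
The left side equals $2ARC/d+D'M^2$, and the right side equals $D'(\Delta+M^2)$. Thus $2ARC/d\le D'\Delta$.

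Symmetrically, $2ARC/d\le E'\Delta$ if $-QE'\le C$. At least one of the two provisos always holds, and both hold if $C\ge2$.

**(d)** We first record a consequence of the convexity of the square:
$$N\ge0\text{ is $1$-Lipschitz}\quad\Longrightarrow\quad\frac{N(\lambda)^2-\lambda^2}{\lambda}\text{ is nonincreasing for }\lambda>0.\tag{6}$$
Indeed, for $\lambda_1<\lambda_2$ we have $(N(\lambda_1)+\lambda_2-\lambda_1)^2/\lambda_2\le N(\lambda_1)^2/\lambda_1+\lambda_2-\lambda_1$.

Put $\tilde\omega(\lambda)=\psi(\lambda)^2-1-2Q\lambda-K\lambda^2$. By (6), both $(1+\omega)/\lambda$ and $(1+\tilde\omega)/\lambda$ are nonincreasing for $\lambda>0$.

Take $\mu=\lambda\ge0$ in (3). Convexity of the square gives $R\varphi^2\le B\psi^2+\chi^2/M$, and
$$\chi(s+R\lambda,t+B\lambda)^2\le M^2(1+2P\lambda+K\lambda^2)-2m^2tB\lambda.$$
Treating (4) in the same way, we get
$$R\omega(\lambda)\le B\tilde\omega(\lambda)\ \text{ if }B\lambda\le D',\qquad C\tilde\omega(\lambda)\le A\omega(\lambda)\ \text{ if }C\lambda\le E'.$$

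Let $\lambda_2=D'/B\in(0,\infty]$ and $\lambda_1=\min(\lambda_2,E'/C)$. Since $AB<RC$, both $\omega$ and $\tilde\omega$ are nonpositive on $[0,\lambda_1]$. Monotonicity gives $\tilde\omega(\lambda)\le(\lambda/\lambda_1-1)_+$. Hence $\omega(\lambda)\le\frac BR(\lambda/\lambda_1-1)_+$ for $\lambda\le\lambda_2$. Using monotonicity again beyond $\lambda_2$, we obtain for all $\lambda\ge0$
$$\omega(\lambda)\le\frac BR\Big(\frac\lambda{\lambda_1}-1\Big)_++\frac MR\Big(\frac\lambda{\lambda_2}-1\Big)_+.$$
This implies the first bound in (d). The second is symmetric. ∎

## 4. A uniform estimate for contacts

The point $\alpha(s)$ is the average of $x$ and $z$ with weights $R/d$ and $A/d$. For $0\le L\le E$ define
$$\Omega(L)=\frac Rd\|x-\alpha(s-L)\|^2+\frac Ad\|z-\alpha(s-L)\|^2-L^2.$$
In a Euclidean plane this would equal $AR$, and in a Euclidean disc we would have $AR=DE$. We show that at a contact $\Omega$ is uniformly smaller than $DE$.

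By (6), $\Omega(L)/L$ is nonincreasing. Part (a) gives $D'\le3D$ and $E'\le3E$. With (b) and the triangle inequality, this yields
$$2H\le\sqrt{AR}\le5\min(D,E),\qquad \Omega(L)\le AR+4HL.\tag{7}$$

If $A=0$, then $\Omega=0$. Otherwise
$$\Omega(L)=AR+\varepsilon^2L^2+H\big(A\,\omega(L/A)+R\,\omega(-L/R)\big),$$
and (d) gives
$$\Omega(L)\le AR+\varepsilon^2L^2+H\Big[\Big(\tfrac{LB}{D'}-A\Big)_++\tfrac BR\Big(\tfrac{LC}{E'}-A\Big)_++\Big(\tfrac{LB}{E'}-R\Big)_++\tfrac BR\Big(\tfrac{LC}{D'}-R\Big)_+\Big].\tag{8}$$
Dropping the subtracted terms, we get
$$\Omega(L)\le AR+\varepsilon^2L^2+\frac{2L\,\zeta\,gh}{D'E'},\qquad\text{where }\ \zeta=\frac gh\Big(1+\frac Md\Big).\tag{9}$$
Put $y=\sqrt{BC/(AR)}$. Using $A(d+M)\le Cd$, $d\ge2g+M$, (2) and (b), we find
$$\zeta\le y,\qquad \zeta\le1-\frac M{2g+M}\le1-\frac M{\sqrt K\,(1-st)}.\tag{10}$$

Below we consider sequences of contacts, possibly coming from different spaces. We suppress the index and pass to subsequences freely.

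**Lemma 4.1.** *If $\varepsilon\to0$, $s\to1$ and $L/D\to\infty$, then $\limsup\Omega(L)/(LD)<1$.*

*Proof.* Suppose that $\liminf\Omega(L)/(LD)\ge1$. By monotonicity we may decrease $L$ so that $\varepsilon^2L/D\to0$ while still $L/D\to\infty$. By (7), the first two terms in (9) are then $o(LD)$.

Since $gh\le J^2/4$, part (b) gives $2gh/(DD'E')\le KE/2\to1$. Therefore $\zeta\to1$ and $gh/(DD')\to1$.

By (10), $M=o(g)$. Thus $M=o(D)$, $M=o(d)$ and $g/h\to1$. It follows that $D'/D$, $A/C$, $B/R$ and $AR/D^2$ all tend to $1$.

Let $A/D\to\xi\in[0,\infty]$. If $\xi$ is $0$ or $\infty$, then $H=o(D)$, and (7) gives a contradiction.

Otherwise $H/D\to(\xi+1/\xi)^{-1}$. By (d), $\omega(\xi)$ and $\omega(-1/\xi)$ are at most $o(1)$. So in the limit
$$\varphi(\xi)\le\sqrt{1+2P\xi+\xi^2}\le\xi+P+\frac1{2\xi},\qquad
\varphi(-1/\xi)\le\sqrt{1-\frac{2P}\xi+\frac1{\xi^2}}\le\frac1\xi-P+\frac\xi2.$$
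Equality in the first chain requires $P=-1/(2\xi)$, and in the second it requires $P=\xi/2$. Hence at least one is strict.

Since $\varphi$ is $1$-Lipschitz and $L/D\to\infty$,
$$\Omega(L)\le2LH\big(\varphi(\xi)-\xi+\varphi(-1/\xi)-1/\xi\big)+O(D^2).$$
Thus $\limsup\Omega(L)/(LD)<1$, a contradiction. ∎

**Proposition 4.2.** *There are absolute constants $\theta<1$ and $\varepsilon_0>0$ such that every $\varepsilon$-contact with $\varepsilon\le\varepsilon_0$ satisfies $\Omega(L)\le\theta DE$ for $0\le L\le E$.*

*Proof.* Otherwise there is a sequence with $\varepsilon\to0$ and $\liminf\Omega(L)/(DE)\ge1$.

If $s\to-1$, then $\Omega=O(E^2)$ by (7), which is impossible. If $s\to1$, then either $L=O(D)$ and $\Omega=O(D^2)$, or Lemma 4.1 applies. So $s$ has a limit in $(-1,1)$.

We have $AR=J^2/(1+y)^2$ and $gh=yAR$. Hence (9) and (b) give
$$\frac{\Omega(L)}{DE}\le K\,\frac{1-t^2+2E\zeta y}{(1+y)^2}+o(1).$$
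So $y$ is bounded. Pass to the limits of $s,t,M,\zeta,y$. They satisfy
$$2y(E\zeta-1)\ge y^2+t^2.\tag{11}$$

*Suppose $y>0$.* Then $E\zeta-1>0$, so $s>0$ and $E\ge1-st$. By (11), (10) and (a),
$$|t|\le\frac{y^2+t^2}{2y}\le E\zeta-1\le s-\frac{E}{1-st}\,M\le s-M\le t.$$
Equality holds throughout, so $y=t>0$. Then $E>1-st$, which forces $M=0$, $s=t$ and $\zeta=1$. This contradicts $\zeta\le y=s<1$.

*Suppose $y=0$.* Then $t=0$. Along the sequence the last term of (9) tends to $0$, so $\liminf AR/(DE)\ge1$. Also $B/R\le y^2\to0$, and hence $B/C\le B/M\to0$. Now (c) gives $\limsup AR/(DE)\le1/2$, a contradiction. ∎

## 5. One matched interior point suffices

**Proposition 5.1.** *If some interior point of $U$ is matched, then $f$ extends to an affine isometry of $X$ onto $Y$.*

*Proof.* Let $c$ be a matched interior point and $\varrho=\operatorname{dist}(c,\partial U)$. Let $\Gamma$ be the set of matched points within distance $\varrho/4$ of $c$.

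A contact on a segment joining two points of $\Gamma$ would have $A,R\ge3$ after normalization. But $AR\le2$ by (b). So all these segments have defect zero. Hence $\Gamma$ is closed and convex, and the partner map is affine on it.

We show that $\Gamma$ is a neighbourhood of $c$. Fix a unit functional $x^*$ and put
$$\Lambda=\sup_{x\in\partial U}\frac{x^*(x-c)}{\|x-c\|^2}\ge\frac1{\operatorname{diam}U},\qquad \Phi(x)=\|x-c\|^2-\frac{x^*(x-c)}\Lambda.$$
Then $\inf_{\partial U}\Phi=0$. Apply Ekeland's principle on $\partial U$ with a small parameter to obtain a point $q$.

Normalize the segment from $p=c$ to $q$ as in §3, and scale $\Phi$ by the square of the same factor. Since $\|q-c\|\ge\varrho$, the parameter can be chosen so that, after normalization,
$$0\le\Phi(q)\le\eta_1,\qquad \Phi(x)\ge\Phi(q)-\eta_1\|x-q\|\quad(x\in\partial U),$$
where $\eta_1<(1-\theta)/6$.

Suppose this segment has positive defect, and take an $\varepsilon_0$-contact. Since $\Phi(\alpha(s))=\frac E2\Phi(q)-DE$, Proposition 4.2 gives
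$$\frac Rd\Phi(x)+\frac Ad\Phi(z)=\Phi(\alpha(s))+\Omega(E)\le\frac E2\Phi(q)-(1-\theta)DE.$$
The left side is nonnegative, so $D<1<E$. By (7), the left side is also at least
$$\Phi(q)-\eta_1(D+2H)\ge\Phi(q)-6\eta_1D.$$
Hence $1-\theta\le6\eta_1$, a contradiction.

So all of $[c,q]$ is matched. In the original norm we have $\Phi(q)\le\|q-c\|^2/2$, and therefore $x^*(q-c)\ge\Lambda\|q-c\|^2/2$. Consequently
$$\sup_{a\in\Gamma}x^*(a-c)\ge\frac{\varrho^2}{8\operatorname{diam}U}$$
for every unit functional $x^*$. By the Hahn–Banach theorem, $\Gamma$ contains a ball about $c$.

The matched points thus form an open and closed subset of $\operatorname{int}U$, so every point of $U$ is matched. The partner map is isometric and locally affine on $\operatorname{int}U$. It is therefore the restriction of an affine isometry $X\to Y$, which agrees with $f$ on $\partial U$ by continuity. The range of this isometry is an affine subspace containing $\partial V$, so it equals $Y$. ∎

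## 6. Chords of minimal power

Let $c\in\operatorname{int}U$. The *power* of a chord $[p,q]$ through $c$, with $p,q\in\partial U$, is $\|p-c\|\,\|q-c\|$. We call the chord *minimal* if it has the least power among the chords through $c$. Its *ratio* is the smaller of these two lengths divided by the larger.

**Proposition 6.1.** *There is an absolute constant $\eta_0>0$ such that a minimal chord has defect zero whenever its ratio or its defect is at most $\eta_0$.*

*Proof.* Otherwise there is a sequence of minimal chords with $\delta>0$ along which either the ratio or $\delta$ tends to $0$. Take $\varepsilon$-contacts with $\varepsilon\to0$. If $\delta\to0$, choose $\varepsilon=\delta^{1/4}$, so that $M\to0$ by (a).

Orient each chord so that $c=\alpha(s-L)$ with $L\ge0$. Put
$$\ell_1=\|q-c\|=D+L,\qquad \ell_2=\|p-c\|=E-L,\qquad \nu=\sqrt{\ell_2/\ell_1}.$$

**Two consequences of minimality.** Let $A(\sigma)$ and $R(\sigma)$ be the lengths of the two parts of the chord through $\alpha(\sigma)$ in direction $v$. They are positive concave functions on $(-1,1)$. Hence so are
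$$r(\sigma)=\sqrt{A(\sigma)R(\sigma)}\qquad\text{and}\qquad H(\sigma)=\frac{A(\sigma)R(\sigma)}{A(\sigma)+R(\sigma)}.$$
Minimality gives $r(s-L)\ge\nu\ell_1$. By concavity,
$$AR\ge\nu^2D^2.\tag{12}$$

Next, let $x^*$ support $U$ at $p$, normalized so that $x^*(e)=1$ and $x^*(\cdot-c)\ge-\ell_2$ on $U$. Let $x_1\in\partial U$ with $x^*(x_1-c)>0$. The part of the chord through $x_1$ and $c$ that lies beyond $c$ has length at most $\ell_2\|x_1-c\|/x^*(x_1-c)$. Minimality therefore gives
$$\|x_1-c\|^2\ge\ell_1\,x^*(x_1-c).$$
This is trivially true for the remaining $x_1\in\partial U$. Averaging it over $x$ and $z$, we get
$$\Omega(L)\ge LD.\tag{13}$$
Averaging it over the endpoints of the parallel chords and using the triangle inequality, we also get
$$r(\sigma)^2+4H(\sigma)L_1\ge L_1(\ell_1-L_1)\qquad(\sigma=s-L+L_1,\ \ 0\le L_1<\ell_1).\tag{14}$$

**The ends of the chord.** If $s\to1$, then (7) and (12) show that $\nu$ is bounded. So $\ell_1$ is bounded below and $L/D\to\infty$. Then (13) contradicts Lemma 4.1.

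If $s\to-1$, then (7), (12) and (13) give $\ell_2=O(E^2)$ and $L=O(E^2)$. This contradicts $\ell_2+L=E$.

So $D$ and $E$ have positive limits. If $\ell_2\to0$, then (13) contradicts Proposition 4.2. Since $\ell_1\ge D$, the ratio does not tend to $0$. Hence $\delta\to0$ and $M\to0$, the numbers $s$ and $t$ have the same limit, and $\nu$ has a positive finite limit. Two cases remain.

**Case 1: $H$ is bounded below.** Then $A$ and $R$ have positive finite limits, and in the limit $B=R$ and $C=A$. Part (b) gives $AR\le D^2E^2/4$. Since $L\le E$, inequality (8) gives
$$\Omega(L)\le AR(1+L/D)=AR\,\ell_1/D.$$
Put $u=E/2\in(0,1)$. Then (12) and (13) imply $\ell_2\le u^2\ell_1$ and $L\le u^2\ell_1$. As $\ell_1=2-\ell_2$ and $L=2u-\ell_2$, these say
$$\frac{2u}{1+u}\le\ell_2\le\frac{2u^2}{1+u^2}.$$
This is impossible for $0<u<1$.

**Case 2: $H\to0$.** By concavity, $H(\sigma)\le2H/\min(D,E)\to0$ uniformly in $\sigma$. We claim that in the limit
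$$AR\ge\tfrac34\,(\nu^2D^2+LD).\tag{15}$$

If $L\ge3\nu^2D$, this follows from (14) with $L_1=L$.

Otherwise take $L_1=4\nu^2\ell_1/(1+4\nu^2)$, which exceeds $L$. At the corresponding point, (14) gives $r\ge L_1/(2\nu)$. Interpolating between that point and $c$ gives $r(s)\ge\nu D+L/(4\nu)$. Now (15) follows from
$$\Big(\nu D+\frac L{4\nu}\Big)^2-\frac34(\nu^2D^2+LD)=\Big(\frac{\nu D}2-\frac L{4\nu}\Big)^2.$$

Put $u=\sqrt{D/2}\in(0,1)$. We have $\nu^2D+L=2D/\ell_1+\ell_1-2D\ge4u(1-u)$. So (15) gives
$$\lim\frac{AR}{DE}\ge\frac{3u}{2(1+u)}>\frac u{\sqrt2}\ge\min(u^2,1-u^2)=\tfrac12\min(D,E).\tag{16}$$

In particular $AR$ is bounded below. Since $H\to0$, one of $A,R$ tends to $\infty$ and the other to $0$.

- If $A\to\infty$, then (c) gives $\lim AR/(DE)\le\frac12\min(D,E)$.
- If $R\to\infty$, then $BC\ge(1-o(1))AR$, and (b) gives $\lim AR/(DE)\le DE/4\le\frac12\min(D,E)$.

Both conclusions contradict (16). ∎

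## 7. Short chords near a smooth point

**Lemma 7.1.** *Let $p_0\in\partial U$ be Fréchet smooth. If $p_n\ne q_n$ are boundary points tending to $p_0$, then the defects of the chords $[p_n,q_n]$ tend to $0$.*

*Proof.* Suppose not, and put $r_n=\|q_n-p_n\|$. After passing to a subsequence, there are $\kappa>0$ and $\tau_n\in[0,1]$ with $\tau_n\to\tau$ such that
$$a_n=p_n+\tau_n(q_n-p_n),\qquad b_n=p_n'+\tau_n(q_n'-p_n')$$
satisfy $\rho(a_n,b_n)\ge\kappa r_n$.

**Blow-up.** Assume $0\in\operatorname{int}U$, and let $x^*$ be the derivative at $p_0$ of the gauge $\gamma$. In an ultrapower of $X$, let $Z$ consist of the classes of bounded sequences $(x_n-p_n)/r_n$ with $x_n\in\partial U$.

Then $Z$ is the kernel of the ultrapower of $x^*$. Indeed, strict differentiability shows that $Z$ lies in this kernel. Conversely, if $[k_n]$ lies in the kernel, then $\gamma(p_n+r_nk_n)=1+o(r_n)$ along the ultrafilter. So radial projection onto $\partial U$ moves these points by $o(r_n)$.

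The map $f$ induces an isometric embedding $F$ of the Banach space $Z$ into the ultrapower of $Y$:
$$F\big[(x_n-p_n)/r_n\big]=\big[(x_n'-p_n')/r_n\big].$$
Let $\Pi$ be the left inverse given by Figiel's theorem. Let $\hat V$ be the set of classes of bounded sequences from $(V-p_n')/r_n$. It is convex. It contains arbitrarily large balls, because $V$ contains the convex hull of $p_n'$ and a fixed ball.

Put $e=[(q_n-p_n)/r_n]$ and $\tilde e=F(e)$. Since $\tau e\in Z$, there are $y_n\in\partial U$ with $\|y_n-a_n\|=o(r_n)$ along the ultrafilter. As $\rho(y_n,b_n)=\|y_n'-b_n\|$, the vector
$$w=\tau\tilde e-F(\tau e)$$
has norm at least $\kappa$. Also $\Pi w=0$. Convexity of $\rho$ in its first variable gives
$$\|b-F(\tau e)\|\le(1-\tau)\|b\|+\tau\|b-\tilde e\|\qquad(b\in\hat V).\tag{17}$$

**A ray in $\hat V$.** The ray from $y_n'$ through $b_n$ leaves $V$ at a point $y_n'+N_n(b_n-y_n')$ with $N_n\ge1$. Suppose $N_n$ has a finite ultralimit $N$. Then $F(\tau e)+Nw$ belongs to $F(Z)$. Applying $\Pi$ shows that this point equals $F(\tau e)$, which is false. Thus $F(\tau e)+Nw\in\hat V$ for all $N\ge0$.

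**Averaging.** Fix an integer $k\ge1$. Take midpoints of points on this ray and points of a ball of radius $2k$ in $\hat V$. This gives $b_0$ such that $b_0+j\tilde e+Nw\in\hat V$ for all $0\le j\le k$ and $N\ge0$.

The function $n(\sigma)=\|b_0+\sigma\tilde e+Nw\|$ is convex, and its slope increases by at most $2$ in total. So for some $j\in\{1,\dots,k\}$,
$$(1-\tau)\,n(j)+\tau\,n(j-1)\le n(j-\tau)+2/k.$$
Put $b_1=b_0+(j-\tau)\tilde e$. By convexity of the norm, and by (17) with $b=b_0+j\tilde e+Nw$,
$$\|w\|-\frac{2\|b_1\|}N\le\|b_1+(N+1)w\|-\|b_1+Nw\|\le\frac2k.$$
Letting $N\to\infty$ and then $k\to\infty$ gives $w=0$, a contradiction. ∎

## 8. Proofs of the theorems

Pass to the ultrapower as in §2. Central symmetry, Fréchet smoothness at a given point, and the hypothesis of Theorem B all persist.

Let $c$ be an interior point of the original body. The lengths of the two parts of a chord through $c$ in the ultrapower are ultralimits of the corresponding lengths in $X$. Hence the ultrapower contains a minimal chord through $c$ and a boundary point nearest to $c$.

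By Proposition 5.1, it suffices in each case to find a chord of defect zero through an interior point.

**Theorem A(1).** Let $U=-U$. Let $q\in\partial U$ have least norm, and put $p=-q$. After normalization, every boundary point has norm at least $1$.

If $[p,q]$ has positive defect, take an $\varepsilon_0$-contact, oriented so that $s\ge0$. Since $\alpha(0)=0$, we get $\Omega(s)\ge1-s^2=DE$. This contradicts Proposition 4.2.

**Theorem A(2).** Let $0\in\operatorname{int}U$, let $p_0$ be Fréchet smooth, and put $c_n=(1-1/n)p_0$. The power at $c_n$ of the chord through $0$ and $p_0$ tends to $0$. So the powers of the minimal chords through $c_n$ tend to $0$ as well.

Along a subsequence, either the ratios of these chords tend to $0$, or their lengths do. In the second case their defects tend to $0$ by Lemma 7.1. In both cases Proposition 6.1 applies for large $n$.

**Theorem A(3).** Let $U_0$ be a convex body with $0$ in its interior, and let $x^*$ be a unit functional. Put $U_1=U_0\cap\{x^*\le\lambda\}$, where $0<\lambda<\sup_{U_0}x^*$. When $\lambda$ is close to this supremum, $U_1$ is close to $U_0$. It therefore suffices to show that all bodies near $U_1$ are rigid.

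The hyperplane $\{x^*=\lambda\}$ contains the centre $p_0$ of a ball of some radius $2\varrho$ inside $U_0$. For $0<u<\varrho/5$, choose $c$ with $x^*(c)=\lambda-2u$ and $\|c-p_0\|\le3u$. Let $U$ be a convex body at Hausdorff distance less than $u$ from $U_1$.

By separation, $c\in\operatorname{int}U$, and $c+\varrho v\in U$ for every unit vector $v$ with $x^*(v)\le0$. So every chord of $U$ through $c$ has a part of length at least $\varrho$.

Since $x^*\le\lambda+u$ on $U$, some chord through $c$ has power at most $6u\operatorname{diam}U$. Hence a minimal chord through $c$ in the ultrapower has ratio at most $6u\operatorname{diam}U/\varrho^2$. For small $u$, Proposition 6.1 applies.

**Theorem B.** Take $\eta=\eta_0/4$. Given $x\in\partial U$ and $a\in U$, choose $z\in\partial U$ with $a\in[x,z]$. Then $\|Gx-Gz\|$ differs from $\|x-z\|$ by at most $2\eta r$. Since $G$ is affine, $\|Gx-Ga\|$ differs from $\|x-a\|$ by at most $2\eta r$ as well.

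On every chord we have $\|\beta(\sigma)-G\alpha(\sigma)\|\le\eta r$. Hence, before normalization, $\rho(\alpha(\sigma),\beta(\sigma))\le4\eta r$.

A minimal chord through the centre of the given ball has length at least $2r$. Its defect is therefore at most $\eta_0$, and so it is zero by Proposition 6.1. ∎
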